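\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\rank}{\mathrm{rk}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newtheorem*{thmA}{Theorem \ref{algorithm}}
\newtheorem*{corB}{Corollary \ref{dichotomy}}

\title[Zero and odd Schubert coefficients]{Separating zero from odd Schubert coefficients\\ of even orthogonal flag varieties}
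\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vanishing of a product of Schubert classes is governed by the generic rank of a matrix built from tangent spaces, and so can be tested in randomized polynomial time. Whether randomness is needed is an open problem. For the complete flag variety of $\SO_{2n}$, we compute this generic rank in characteristic two in deterministic polynomial time. It follows that zero and odd Schubert coefficients of type $D$ can be told apart in deterministic polynomial time. We do not separate zero from all positive even coefficients. The main ingredient is the squaring map on the orthogonal Lie algebra, which confines the relevant tangent vectors to finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of deciding, without random choices, whether a product of Schubert classes vanishes. We treat the complete flag variety of the even orthogonal group, with no restriction on the classes or on their number.

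Let $G = \SO_{2n}$ with $n \ge 2$, let $B$ be a Borel subgroup, and let $X = G/B$. This variety has dimension $N = n(n-1)$. For an element $u$ of the Weyl group $W$ and a flag $F \in X$, let $\Omega_u(F)$ be the corresponding Schubert cell of codimension $\ell(u)$. Over $\cc$, the classes $\sigma_u$ of the closures of these cells form a basis of $H^*(X, \zz)$. The \textit{Schubert coefficients} are the nonnegative integers defined by
\[
\sigma_u \cdot \sigma_v \ = \ \sum_{w \in W} c_{u,v}^w \, \sigma_w .
\]
The \textit{Schubert vanishing problem} is to decide whether $c_{u,v}^w = 0$, or more generally whether $\sigma_{u_1} \cdots \sigma_{u_s} = 0$. The elements of $W$ are given as signed permutations.

For ordinary Grassmannians, the analogous problem can be solved in deterministic polynomial time. This was deduced in \cite{DM, MNS} from the saturation theorem of Knutson--Tao \cite{KT}. For cominuscule varieties there is a recursive criterion, due to Purbhoo--Sottile \cite{PS}. For complete flag varieties of classical type, Pak and Robichaux \cite{PR} gave a randomized polynomial time algorithm with one-sided error, and left open whether a deterministic one exists. They also showed in \cite{PR2} that Kirillov's proposed extension of the saturation theorem to Schubert coefficients is false.

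To state our results, we recall the tangent space method of Belkale \cite{Bel} and Purbhoo \cite{Pur}. Let $x \in X$ be the base point. For a tuple of flags $y = (F_1, \ldots, F_s)$ such that $x \in \Omega_{u_i}(F_i)$ for each $i$, consider the map
\begin{equation} \label{tau}
\tau_y \colon T_x X \ \longrightarrow \ \bigoplus_{i=1}^s \ T_x X / T_x \Omega_{u_i}(F_i) .
\end{equation}
Over $\cc$, the product $\sigma_{u_1} \cdots \sigma_{u_s}$ is nonzero if and only if $\tau_y$ is surjective for a general such $y$. The algorithm of \cite{PR} tests this at a random $y$. The map (\ref{tau}) is defined over any field, and we show that in characteristic two a general enough $y$ can be constructed:

\begin{thmA}
There is a deterministic algorithm which, given $u_1, \ldots, u_s \in W$, computes the maximal rank of $\tau_y$ over $\overline{\ff}_2$, together with a tuple $y$ attaining it. Its running time is polynomial in $n$ and $s$. \qed
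\end{thmA}

\noindent This has the following consequence for the complex flag variety.

\begin{corB}
There is a deterministic polynomial time algorithm which, given $u_1, \ldots, u_s \in W$, returns a true statement from the following two:
\begin{enumerate}
\item The product $\sigma_{u_1} \cdots \sigma_{u_s}$ is nonzero in $H^*(X, \zz)$.
\item The product $\sigma_{u_1} \cdots \sigma_{u_s}$ is zero in $H^*(X, \zz/2\zz)$.
\end{enumerate}
In particular, if $c_{u,v}^w$ is known to be either zero or odd, then its vanishing can be decided in deterministic polynomial time. \qed
\end{corB}

This falls short of a solution of the Schubert vanishing problem in type $D$. When the coefficient is positive and even, both statements are true, and the algorithm may return the second. Remark \ref{gap} describes exactly when this happens. On the other hand, the corollary determines any given coefficient of any multiplicity free product. We know of no earlier deterministic polynomial time algorithm for these varieties which separates even the values $0$ and $1$.

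The algorithm is a local search, of the kind introduced by Geelen \cite{Gee1, Gee2} for matrix completion and matchings. It keeps a tuple $y$ and a vector in $\Ker \tau_y$. It changes at most three coordinates at a time, so as to increase either the rank of $\tau_y$ or certain invariants of the vector. For an arbitrary linear space of matrices, a search of bounded radius is known to approximate the generic rank; see Bl\"aser--Jindal--Pandey \cite{BJP}. Our task is to show that here it finds the exact value.

We do this in two steps. Firstly, in characteristic two the Lie algebra of $G$ is closed under squaring. This gives every vector in $\Ker \tau_y$ a canonical first order deformation. Once the search has stopped, the deformation cannot raise the invariants of the vector, and this forces the vector into a simple normal form. Similar normal forms describe the Borel orbits of square-zero matrices (Melnikov \cite{Mel}) and the coadjoint orbits attached to involutions (Panov \cite{Pan}). Secondly, we follow the vector along galleries from $x$ to the flags $F_i$, as Deodhar \cite{Deo} does for relative positions of flags. The resulting locus has a smooth cover which is purely inseparable of height at most one. Such a locus cannot contain all the coordinate planes through a point unless it is dense.

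Here is an outline of the paper. In \S\ref{background}, we recall the tangent space method and choose coordinates. In \S\ref{vectors}, we define the invariants of a tangent vector and obtain the normal form. In \S\ref{stationary}, we prove that the rank of $\tau_y$ is maximal at any stationary point. In \S\ref{search}, we show how to find a stationary point in polynomial time.

\section{Tangent spaces to Schubert cells} \label{background}

In this section, we collect some standard facts in the form in which they will be used.\\
\\
\textbf{Notation:} From now on, all varieties are defined over $k = \overline{\ff}_2$. For $1 \le a \le 2n$, we write $a' = 2n+1-a$.

\subsection{Orthogonal flags}

Let $V = k^{2n}$, with basis $e_1, \ldots, e_{2n}$ and quadratic form $q(\sum y_a e_a) = \sum_{a \le n} y_a y_{a'}$. The polar form $\omega$ of $q$ is alternating and nondegenerate. The group $G$ is the identity component of the orthogonal group of $q$, and $B$ is the stabilizer of the subspaces $V_a = \langle e_1, \ldots, e_a \rangle$. A point $z = gB$ of $X$ is identified with the flag $z_a = gV_a$. Thus $z_a^\perp = z_{2n-a}$, and $q$ vanishes on $z_n$.

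The Lie algebra of $G$ is
\[
\fg \ = \ \{ \kappa \in \mathrm{End}(V) : \omega(\kappa v, v) = 0 \text{ for all } v \in V \}.
\]
We identify it with $\wedge^2 V$, where $v \wedge w$ acts by $p \mapsto \omega(w,p)v + \omega(v,p)w$. Let $\fb_z \subset \fg$ be the subalgebra preserving the flag $z$, so that $T_z X = \fg / \fb_z$. The algebra $\fb := \fb_x$ is spanned by the $e_a \wedge e_b$ with $a + b \le 2n+1$.

For $\kappa \in \fg$ we have $\omega(\kappa^2 v, v) = \omega(\kappa v, \kappa v) = 0$. Therefore,
\begin{equation} \label{squares}
\kappa \in \fg \ \Rightarrow \ \kappa^2 \in \fg \qquad \text{and} \qquad \kappa \in \fb_z \ \Rightarrow \ \kappa^2 \in \fb_z .
\end{equation}

\subsection{The tangent space criterion}

Fix $u_1, \ldots, u_s \in W$. Our convention is that $\Omega_u(gB) = gBw_0uB/B$, where $w_0$ is the longest element. Put $w_i = (w_0 u_i)^{-1}$ and
\[
\cY \ = \ \{ (z, F_1, \ldots, F_s) \in X \times X^s : z \in \Omega_{u_i}(F_i) \text{ for each } i \}.
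\]
This is a smooth irreducible variety, and its fiber over $z = x$ is $Y = \prod_i Bw_iB/B$. Let $\pi \colon \cY \to X^s$ be the projection. At a point $y \in Y$ we have
\begin{equation} \label{K}
K(y) \ := \ \Ker d\pi \ = \ \Ker \tau_y \ = \ \bigcap_{i=1}^s \, (\fb_{F_i} + \fb)/\fb .
\end{equation}

\begin{prop} \label{criterion}
\begin{enumerate}
\item If $\tau_y$ is surjective for some $y \in Y$, then $\sigma_{u_1} \cdots \sigma_{u_s} \ne 0$.
\item If $\tau_y$ is surjective for no $y \in Y$, then $\sigma_{u_1} \cdots \sigma_{u_s}$ is divisible by $2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Demazure \cite{Dem}, the Chow ring of $X$ with its Schubert basis does not depend on the ground field, and over $\cc$ it is the integral cohomology ring. So we may compute the product over $k$.

The closure $\overline{\cY}$ is the intersection of the $s$ subvarieties $\{ z \in \overline{\Omega_{u_i}(F_i)} \}$. Locally over the first factor of $X \times X^s$, these impose conditions on different factors of $X^s$. Hence they meet properly with multiplicity one. Restricting their classes to a fiber, we see that a general fiber of $\overline{\cY} \to X^s$ has class $\sigma_{u_1} \cdots \sigma_{u_s}$.

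If $\tau_y$ is surjective, then so is $d\pi$, by (\ref{K}) and a comparison of dimensions. The general fiber is then nonempty, and (1) follows.

As for (2), suppose the product is not divisible by $2$. By Poincar\'e duality, it has odd intersection number with some Schubert class. If the map (\ref{tau}) is surjective after this class is added to the list, then it was surjective before. So we may assume that $\sum \ell(u_i) = N$ and that $\pi$ is dominant of odd degree. Then $\pi$ is separable, and hence \'etale at some point. By equivariance, we may take this point in $Y$, and there $\tau_y$ is bijective.
\end{proof}

\subsection{Galleries} \label{galleries}

Choose a reduced word for each $w_i$. Let $\Gamma$ be the tree formed by $s$ paths, called \textit{arms}, issuing from a root $0$. The edges of the $i$th arm are labelled in order by the simple roots in the word for $w_i$. There are $M = \sum \ell(w_i) \le sN$ edges. For an edge $e$, let $P_e \supset B$ be the minimal parabolic subgroup given by its label.

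Two flags in relative position $w_i$ are joined by a unique gallery of the chosen type. This identifies $\cY$ with the variety of families of flags $(z^\nu)$, indexed by the vertices of $\Gamma$, such that the flags at the ends of each edge $e$ are distinct and have the same image in $G/P_e$. The flag at the end of the $i$th arm is $F_i$.

Accordingly, a vector $\kappa \in K(y)$ is the same as a family of tangent vectors $\kappa^\nu \in T_{z^\nu} X$ such that
\begin{equation} \label{ladder}
\begin{array}{l}
\text{the vectors at the ends of each edge $e$ have the same image in $T(G/P_e)$,} \\
\text{and the vector at the end of each arm is zero.}
\end{array}
\end{equation}
Here $\kappa^0 = \kappa$. To recover the other vectors, lift $\kappa$ to $\kappa_i \in \fb_{F_i}$. Then $\kappa^\nu$ is the class of $\kappa_i$ for each $\nu$ on the $i$th arm. This is independent of the lift, because $\fb \cap \fb_{F_i} \subseteq \fb_{z^\nu}$.

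\subsection{Coordinates} \label{coordinates}

The root subgroups of $G$ have the form $x_\alpha(t) = 1 + t \, e_a \wedge e_b$ with $b \ne a, a'$, and the elements of $W$ are represented by permutation matrices. If the path from $0$ to $\nu$ has labels $\alpha_1, \ldots, \alpha_j$, put
\[
g_\nu \ = \ x_{\alpha_1}(t_1) s_{\alpha_1} \cdots x_{\alpha_j}(t_j) s_{\alpha_j},
\]
with one variable for each edge of $\Gamma$. Setting $z^\nu = g_\nu B$ gives an isomorphism $\A^M \cong Y$.

At the end of the $i$th arm we have $g_\nu = b_i w_i$ with $b_i \in B$. Hence
\[
\fb_{F_i} + \fb \ = \ \Ad(b_i) \left( \Ad(w_i) \fb + \fb \right).
\]
Identify $\fg/\fb$ with the span of the $e_a \wedge e_b$ with $a + b > 2n+1$. Then $\tau_y$ is represented by a matrix $A(t)$, whose rows are the coordinates of the vectors $\Ad(b_i^{-1}) \kappa$ outside the coordinate subspaces $\Ad(w_i)\fb + \fb$. Its entries are polynomials over $\ff_2$ of degree at most $2N$.

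Let $\mathrm{pr}_i$ be the coordinate projection of $\fg$ onto $\Ad(w_i)\fb$. When $A(t)\kappa = 0$, a lift of $\kappa$ to $\fb_{F_i}$ is given by
\begin{equation} \label{lift}
\kappa_i \ = \ \Ad(b_i) \, \mathrm{pr}_i \, \Ad(b_i^{-1}) \, \kappa .
\end{equation}
We use this formula to define $\kappa_i$, and so $\kappa^\nu$ for $\nu \ne 0$, for all $t$ and $\kappa$. The matrices $g_\nu^{-1} \kappa_i g_\nu$ are linear in $\kappa$ and of degree at most $6N$ in $t$. These descriptions hold over any $k$-algebra.

\section{Tangent vectors to the flag variety} \label{vectors}

\subsection{Invariants}

Let $\kappa \in \fg$ represent a tangent vector at $z \in X$. For $a \le b$, put
\[
U_{ab} \ = \ \{ v \in z_a : \kappa v \in z_b \} \qquad \text{and} \qquad r_{ab} \ = \ a - \dim U_{ab} .
\]
Thus $r_{ab}$ is the rank of the map $z_a \to V/z_b$ induced by $\kappa$. If moreover $a + b \le 2n$, put $m_{ab} = 0$ if $q$ vanishes on $\kappa(U_{ab})$, and $m_{ab} = 1$ otherwise. We refer to the $r_{ab}$ and $m_{ab}$ as the \textit{invariants} of the tangent vector. We call the vector \textit{standard} if
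\begin{equation} \label{standard}
\kappa^2 (U_{ab}) \ \subseteq \ z_b + \kappa(z_a) \quad \text{for all } a \le b .
\end{equation}

\begin{lem}
The invariants, and the property of being standard, do not depend on the representative $\kappa$. They are constant on $G$-orbits in $TX$.
\end{lem}

\begin{proof}
Let $\beta \in \fb_z$. Replacing $\kappa$ by $\kappa + \beta$ changes neither $U_{ab}$ nor $z_b + \kappa(z_a)$. For $v \in U_{ab}$, it changes $\kappa^2 v$ by $\kappa \beta v + \beta \kappa v + \beta^2 v$, which lies in $\kappa(z_a) + z_b$. It changes $q(\kappa v)$ by $q(\beta v) + \omega(\kappa v, \beta v)$. If $a + b \le 2n$, both terms vanish, since $a \le n$ and $z_b \subseteq z_a^\perp$. The last statement is clear.
\end{proof}

\subsection{A normal form in families}

Let $S$ be a variety and $\kappa \colon S \to \fg/\fb$ a morphism. Assume that all the values of $\kappa$ are standard and have the same invariants. Let $R$ be the local ring of $S$ at a closed point. As $R$ is reduced, an element of $R$ which vanishes at all nearby points is zero.

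We call a basis $e_1, \ldots, e_{2n}$ of $V \otimes R$ \textit{adapted} if $\omega(e_a, e_b) = \delta_{a,b'}$ and $e_1, \ldots, e_a$ span $V_a \otimes R$ for each $a$. In any adapted basis, $\fb$ is spanned by the $e_a \wedge e_b$ with $a + b \le 2n+1$. The first step involves only $\omega$ and the $r_{ab}$.

\begin{lem} \label{symplectic}
There are an adapted basis and a set $D$ of pairs $(a,h)$ with $a < h < a'$, such that the $4|D|$ indices $a, h, h', a'$ are distinct and
\begin{equation} \label{fD}
\kappa \ \equiv \ \sum_{(a,h) \in D} e_{a'} \wedge e_h \mod \fb .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $\dim V$. Let $E = \langle e_2, \ldots, e_{2n-1} \rangle$. Since $e_1 \wedge V \subset \fb$, we can write
\[
\kappa \ \equiv \ e_{2n} \wedge v + \kappa_E, \qquad v \in E, \quad \kappa_E \in \wedge^2 E .
\]
This representative sends $e_1$ to $v$. As the $r_{1b}$ are constant, either $v = 0$, or for some $h$ we have $v \in V_h \otimes R$ and the coefficient of $e_h$ in $v$ is a unit. In the first case we apply induction to $\kappa_E$.

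In the second case, replace $e_h$ by $v$, and rescale $e_{h'}$ so that $\omega(v, e_{h'}) = 1$. Replace every other $e_j$ by $e_j + \omega(e_j, v) e_{h'}$. The coefficient $\omega(e_j, v)$ vanishes for $j < h'$, so the new basis is adapted. Let $E'$ be the orthogonal complement of $e_h$ and $e_{h'}$ in $E$. Then
\[
\kappa \ \equiv \ (e_{2n} + w) \wedge e_h + e_{h'} \wedge p + \kappa', \qquad w \in E, \quad p \in E', \quad \kappa' \in \wedge^2 E' .
\]
Now replace $e_{2n}$ by $e_{2n} + w$, and $e_j$ by $e_j + \omega(e_j, w) e_1$ for $1 < j < 2n$. This is again an adapted basis. Discarding terms in $e_1 \wedge V$, we obtain the same expression with $w = 0$.

For this representative, $\kappa e_1 = e_h$ and $\kappa^2 e_1 = p$. Condition (\ref{standard}) for the pair $(1,h)$ gives $p \in V_h \otimes R$. Hence $e_{h'} \wedge p \in \fb$, and $\kappa \equiv e_{2n} \wedge e_h + \kappa'$.

The flag and this representative are both compatible with the decomposition $\langle e_1, e_h, e_{h'}, e_{2n} \rangle \perp E'$. So each $U_{ab}$ decomposes in the same way. It follows that $\kappa'$ is standard with constant ranks, and we conclude by induction.
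\end{proof}

The quadratic form is dealt with by extracting square roots. We write $R^{1/2}$ for the ring of square roots of elements of $R$.

\begin{prop} \label{normalform}
There is an element $g \in B(R^{1/2})$ such that $\Ad(g) \kappa$ is a constant element of $\fg/\fb$.
\end{prop}

\begin{proof}
Take the basis given by Lemma \ref{symplectic}, and represent $\kappa$ by the right hand side of (\ref{fD}). For $(a,h) \in D$ it sends $e_a$ to $e_h$ and $e_{h'}$ to $e_{a'}$, and it kills the other basis vectors. Put $c_a = q(e_h)$. Order $D$ by setting $(b,j) \preceq (a,h)$ if $b \le a$ and $j \le h$.

For $(a,h)$ and $(b,j)$ in $D$ we have $a + h \le 2n < j' + b'$. So we cannot have both $j' \le a$ and $b' \le h$. Therefore $\kappa(U_{ah})$ is spanned by the $e_j$ with $(b,j) \preceq (a,h)$. These vectors are pairwise orthogonal. Thus at any point, $m_{ah} = 1$ if and only if $c_b \ne 0$ for some $(b,j) \preceq (a,h)$.

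Let $D^+$ be the set of $(a,h) \in D$ with $m_{ah} = 1$. Since the invariants are constant, $c_a = 0$ outside $D^+$, and $c_a$ is a unit for each minimal element of $D^+$.

Suppose $(a,h) \in D^+$ is not minimal. Choose a minimal $(b,j) \prec (a,h)$ in $D^+$, let $\theta = (c_a/c_b)^{1/2}$, and make the substitution
\[
e_a \mapsto e_a + \theta e_b, \quad e_h \mapsto e_h + \theta e_j, \quad e_{b'} \mapsto e_{b'} + \theta e_{a'}, \quad e_{j'} \mapsto e_{j'} + \theta e_{h'} .
\]
The new basis is adapted, and the sum (\ref{fD}) is unchanged. The element $c_a$ becomes $c_a + \theta^2 c_b = 0$, and the other $c$'s are unaffected. We do this for each non-minimal element of $D^+$. Then for each minimal $(a,h) \in D^+$, we multiply $e_a$ and $e_h$ by $c_a^{-1/2}$, and $e_{a'}$ and $e_{h'}$ by $c_a^{1/2}$. Now (\ref{fD}) holds with every $c_a \in \{0, 1\}$, and only square roots of elements of $R$ have been used.

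Finally, put $f_l = e_l + q(e_l) e_{l'}$ for every $l$; note that $q(e_l) = 0$ for $l \le n$. The $f_l$ form an adapted basis on which $q$ vanishes. Hence they are the image of the original basis of $V$ under an element of $B(R^{1/2})$. Since $e_a \wedge e_h \in \fb$ for $(a,h) \in D$, we have
\[
\kappa \ \equiv \ \sum_{(a,h) \in D} f_{a'} \wedge (f_h + c_a f_{h'}) \mod \fb .
\]
The coefficients here are constant, as required.
\end{proof}

\begin{cor} \label{orbits}
\begin{enumerate}
\item Let $S \to TX$ be a morphism from a variety, all of whose values are standard with the same invariants. Then each point of $S$ has a neighborhood mapping into a single $G$-orbit.
\item Let $O \subset TX$ be the orbit of a standard vector, and $H$ the stabilizer of this vector with its reduced structure. Then the square of any germ of a function on $G/H$ is the pullback of a germ of a function on $O$.
\end{enumerate}
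\end{cor}

\begin{proof}
The map $G \to X$ has local sections. So Proposition \ref{normalform} gives an element of $G(R^{1/2})$ carrying a constant vector to the given family, where $R$ is the local ring of $S$ at any closed point. This proves (1).

For (2), take $S = O$. We obtain a lifting of $\mathrm{Spec}\, R^{1/2} \to O$ along the bijective morphism $G/H \to O$. The lifting is dominant, so it embeds the corresponding local ring of $G/H$ into $R^{1/2}$ over $R$.
\end{proof}

\section{Stationary points} \label{stationary}

\subsection{A chart on the space of kernel vectors} \label{chart}

Let $t^0 \in \A^M$, and let $\kappa$ be a vector in the kernel of $A(t^0)$. Put $\rho = \rank A(t^0)$ and $d = N - \rho$. Choose a $\rho \times \rho$ submatrix of $A(t)$ whose determinant $\delta(t)$ is nonzero at $t^0$, and let
\[
\Lambda \ = \ \{ (t, \lambda) \in \A^M \times \A^d : \delta(t) \ne 0 \} .
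\]
For $(t,\lambda) \in \Lambda$, let $\kappa(t,\lambda)$ be the unique vector which is killed by the $\rho$ chosen rows and has coordinates $\lambda$ in the $d$ columns not chosen. The given pair corresponds to a point $p \in \Lambda$. By \S\ref{coordinates}, each vertex $\nu$ gives a morphism $\kappa^\nu \colon \Lambda \to TX$.

A \textit{coordinate $j$-plane} through $p$ is an affine subspace of $\A^{M+d}$ obtained from $p$ by letting a fixed set of at most $j$ coordinates vary. We call $p$ \textit{stationary} if the following hold on every coordinate $3$-plane through $p$, in a neighborhood of $p$:
\begin{enumerate}
\item[(S1)] $A(t) \, \kappa(t,\lambda) = 0$.
\item[(S2)] For each vertex $\nu$, the invariants of $\kappa^\nu$ are constant.
\end{enumerate}
Our goal is to show that $\rho$ is then the maximal rank of $A(t)$.

\subsection{Deformation by the square}

\begin{prop} \label{isstandard}
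Suppose $p$ is stationary, and let $\Pi$ be a coordinate $2$-plane through $p$. At every point of $\Pi$ near $p$, all the vectors $\kappa^\nu$ are standard.
\end{prop}

\begin{proof}
Let $p_1 \in \Pi$ be near $p$, and let $(y, \kappa)$ be the corresponding pair. Fix a vertex $\nu$ on the $i$th arm and indices $a \le b$. Write $z = z^\nu$, and let $r$ be the rank of $\kappa^\nu \colon z_a \to V/z_b$ at $p_1$, which equals the rank at $p$.

By (S2), the minors of size $r+1$ of this map vanish identically on every coordinate $3$-plane through $p$. Every coordinate line through $p_1$ lies in such a plane. So these minors and all their first partial derivatives vanish at $p_1$. In other words, they vanish at every $k[\ep]$-valued point of $\Lambda$ supported at $p_1$, where $\ep^2 = 0$.

We now construct one such point. Represent $\kappa$ by an element of $\fg$. By (S1), for each $j$ there is a lift $\kappa_j \in \fb_{F_j}$ with $\beta_j := \kappa + \kappa_j \in \fb$. Translate the $j$th gallery by $1 + \ep \beta_j \in B(k[\ep])$. This gives a point $y' = (F_1', \ldots, F_s')$ of $Y(k[\ep])$. By (\ref{squares}), the element
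\[
\kappa_j' \ := \ \Ad(1 + \ep\beta_j) \left( \kappa_j + \ep \kappa_j^2 \right) \ = \ \kappa_j + \ep \left( \kappa_j^2 + \beta_j \kappa_j + \kappa_j \beta_j \right)
\]
belongs to $\fb_{F_j'}$. Since $\kappa^2 = \kappa_j^2 + \beta_j \kappa_j + \kappa_j \beta_j + \beta_j^2$ and $\beta_j^2 \in \fb$, we have
\[
\kappa_j' \ \equiv \ \kappa + \ep \kappa^2 \mod \fb \quad \text{for every } j .
\]
Thus $\kappa + \ep \kappa^2$ lies in the kernel of $\tau_{y'}$, and the pair $(y', \kappa + \ep\kappa^2)$ defines a $k[\ep]$-valued point of $\Lambda$ supported at $p_1$.

At this point, the tangent vector attached to $\nu$ is the translate by $1 + \ep \beta_i$ of the vector $\kappa_i + \ep \kappa_i^2$ at $z$. Hence the minors of size $r+1$ of
\[
\kappa_i + \ep \kappa_i^2 \colon \ z_a \otimes k[\ep] \ \longrightarrow \ (V/z_b) \otimes k[\ep]
\]
vanish. This says that $\kappa_i^2$ carries the kernel of $\kappa_i \colon z_a \to V/z_b$ into its image, which is condition (\ref{standard}).
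\end{proof}

\subsection{The orbit locus}

Suppose $p$ is stationary. Let $O_\nu \subset TX$ be the $G$-orbit of $\kappa^\nu(p)$, and consider the set
\[
\Sigma \ = \ \{ (t,\lambda) \in \Lambda : A(t)\, \kappa(t,\lambda) = 0 \text{ and } \kappa^\nu(t,\lambda) \in O_\nu \text{ for all } \nu \}.
\]
By Proposition \ref{isstandard} and Corollary \ref{orbits} (1),
\begin{equation} \label{planes}
\Sigma \text{ contains a neighborhood of $p$ in every coordinate $2$-plane through $p$.}
\end{equation}
Write $\cO$ for the local ring of $\Lambda$ at $p$, and $\fm$ for its maximal ideal.

\begin{prop} \label{cover}
There are a regular local ring $R$ and a local homomorphism $\phi \colon \cO \to R$ with the following properties:
\begin{enumerate}
\item The kernel of $\phi$ is the ideal of germs vanishing on $\Sigma$ near $p$.
\item The square of every element of $R$ lies in $\phi(\cO)$.
\end{enumerate}
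\end{prop}

\begin{proof}
Let $H_\nu \subset G$ be the reduced stabilizer of $\kappa^\nu(p)$. For each edge $e$, the vectors at its two ends have the same image in $T(G/P_e)$, by (\ref{ladder}). Let $H_e$ be the reduced stabilizer of this image. If $\nu$ is an end of $e$, then $H_\nu \subseteq H_e$. As both groups are smooth, so is the morphism $G/H_\nu \to G/H_e$.

Let $Z \subset \prod_\nu G/H_\nu$ be the closed subscheme where, for each edge $e$, the two maps to $G/H_e$ agree. Since $\Gamma$ is a tree, $Z$ is built from $G/H_0$ by adding one vertex at a time, and each step is a base change of a smooth morphism. Hence $Z$ is smooth over $G/H_0$, and so over $G/B$. Let $\tilde\Sigma$ be the open subset of the fiber over $x$ on which adjacent flags are distinct and $\delta \ne 0$. This is smooth.

A point of $\tilde\Sigma$ is the same as a point of $Y$ with $\delta \ne 0$, together with vectors $\kappa^\nu \in O_\nu$ satisfying (\ref{ladder}). By \S\ref{galleries}, we obtain a morphism $\tilde\Sigma \to \Lambda$ which is a bijection onto $\Sigma$. It is a homeomorphism onto $\Sigma$, because the equivariant bijection of homogeneous spaces $\prod G/H_\nu \to \prod O_\nu$ is a homeomorphism. Let $R$ be the local ring of $\tilde\Sigma$ at the point over $p$, and let $\phi$ be the pullback. Then (1) holds.

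The ring $R$ is a quotient of a localization of the tensor product of local rings of the $G/H_\nu$. Squaring is a ring homomorphism. So by Corollary \ref{orbits} (2), the square of any element of $R$ is pulled back from $\prod O_\nu$, and hence from $\prod_\nu TX$. The morphism $\tilde\Sigma \to \prod_\nu TX$ factors through $\Lambda$, and (2) follows.
\end{proof}

\begin{theorem} \label{global}
If $p$ is stationary, then $\rank A(t) \le \rho$ for all $t \in \A^M$.
\end{theorem}

\begin{proof}
Let $I = \Ker \phi$. By (\ref{planes}), an element of $I$ vanishes on every coordinate $2$-plane through $p$. A monomial of degree at most two involves at most two variables, so $I \subseteq \fm^3$.

Let $c_1, \ldots, c_l$ generate the maximal ideal of $R$, where $l = \dim R$. Choose $a_j \in \fm$ with $\phi(a_j) = c_j^2$, and put $J = (a_1, \ldots, a_l)$. For $f \in \fm$, write $\phi(f) = \sum r_j c_j$, and choose $f_j \in \cO$ with $\phi(f_j) = r_j^2$. Then $f^2 - \sum f_j a_j$ lies in $I$. Therefore,
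\[
f^2 \ \in \ J + \fm^3 \quad \text{for all } f \in \fm .
\]
In particular, the square of each local coordinate is the initial form of an element of $J$. So the associated graded ring of $\cO/J$ has finite length, and $J$ is $\fm$-primary. By Krull's height theorem, $l \ge \dim \cO$.

On the other hand, $R$ is integral over $\cO/I$, so $\dim \cO/I = l$. As $\cO$ is a domain, we conclude that $I = 0$. The entries of $A(t)\,\kappa(t,\lambda)$ belong to $I$, so they vanish identically. Hence $\dim \Ker A(t) \ge d$ wherever $\delta(t) \ne 0$, and then everywhere by semicontinuity.
\end{proof}

\section{The algorithm} \label{search}

It remains to find a stationary point. We define the \textit{value} of a pair $(t, \kappa)$ with $A(t)\kappa = 0$ to be the triple
\[
\Big( \ \rank A(t), \ \ \sum_{\nu, a, b} r_{ab}(\kappa^\nu), \ \ \sum_{\nu, a, b} m_{ab}(\kappa^\nu) \ \Big),
\]
and we order the values lexicographically. The number of possible values is polynomial in $n$ and $s$.

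\begin{lem} \label{improve}
There is a constant $C$ with the following property. Let $\ff \subset k$ be a finite field with more than $Csn^9$ elements, and suppose that the point $p$ of \S\ref{chart} is defined over $\ff$ and is not stationary. Then some coordinate $3$-plane through $p$ contains an $\ff$-point $(t,\lambda)$ such that one of the following holds:
\begin{enumerate}
\item $\rank A(t) > \rho$.
\item $\rank A(t) = \rho$ and $\delta(t) \ne 0$, and the pair $(t, \kappa(t,\lambda))$ has greater value than $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be a coordinate $3$-plane on which (S1) or (S2) fails. We will give a nonzero polynomial on $\Pi$, of degree $O(sn^9)$, off whose zero locus (1) or (2) holds. This suffices, since a nonzero polynomial of degree less than $|\ff|$ cannot vanish at every $\ff$-point.

If some minor of $A(t)$ of size $\rho + 1$ is nonzero on $\Pi$, we take this minor. Otherwise, the chosen rows span the row space of $A(t)$ on $\Pi \cap \Lambda$, and (S1) holds. So (S2) fails.

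By Cramer's rule, $\delta(t)\, \kappa(t,\lambda)$ has polynomial entries of degree $O(n^4)$. By \S\ref{coordinates}, the same holds for the matrices representing the $\delta \kappa^\nu$ in the frames $g_\nu$. For each of the $O(sn^4)$ triples $(\nu, a, b)$, choose a minor of the corresponding map $z_a \to V/z_b$ which is nonzero at $p$ and has the largest possible size. Each has degree $O(n^5)$. Let $\Delta$ be the product of $\delta$ and all these minors. Where $\Delta \ne 0$, no rank $r_{ab}(\kappa^\nu)$ is smaller than at $p$.

If one of the ranks is not constant near $p$ on $\Pi$, then some minor of larger size is nonzero on $\Pi$. We take its product with $\Delta$.

Otherwise, all the ranks are constant on the open set $\{ \Delta \ne 0 \}$ of $\Pi$. There Cramer's rule gives a basis of each $U_{ab}$ with polynomial entries of degree $O(n^5)$. We have $m_{ab} = 1$ if and only if $q(\delta \kappa^\nu v) \ne 0$ for some $v$ which is a basis vector or a sum of two basis vectors. Choose such a polynomial, nonzero at $p$, for each triple with $m_{ab} = 1$ at $p$. Since (S2) fails, some triple with $m_{ab} = 0$ at $p$ has such a polynomial which is nonzero on $\Pi$. We take the product of $\Delta$ with all of these polynomials.
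\end{proof}

\begin{theorem} \label{algorithm}
There is a deterministic algorithm which, given $u_1, \ldots, u_s \in W$, computes the maximal rank of $\tau_y$ over $\overline{\ff}_2$, together with a tuple $y$ attaining it. Its running time is polynomial in $n$ and $s$.
\end{theorem}

\begin{proof}
Compute reduced words for the $w_i$. Let $\ff \subset k$ be the smallest field with more than $Csn^9$ elements. It has polynomial size, so it can be constructed by exhaustive search for an irreducible polynomial.

Start with the pair $(t, \kappa) = (0,0)$. Given the current pair, choose a chart as in \S\ref{chart} by Gaussian elimination, and examine all $\ff$-points of all coordinate $3$-planes through $p$. If one satisfies condition (1) of Lemma \ref{improve}, move to $(t, 0)$. If one satisfies condition (2), move to $(t, \kappa(t,\lambda))$. If there is no such point, stop.

Each round examines $O\big( (M+N)^3 |\ff|^3 \big)$ points, and the value at each point is found by linear algebra over $\ff$. Each move increases the value, so there are polynomially many rounds. By Lemma \ref{improve}, the final point is stationary. By Theorem \ref{global}, the rank of $A(t)$ there is maximal over $k$.
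\end{proof}

\begin{cor} \label{dichotomy}
There is a deterministic polynomial time algorithm which, given $u_1, \ldots, u_s \in W$, returns a true statement about the complex flag variety from the following two:
\begin{enumerate}
\item The product $\sigma_{u_1} \cdots \sigma_{u_s}$ is nonzero in $H^*(X, \zz)$.
\item The product $\sigma_{u_1} \cdots \sigma_{u_s}$ is zero in $H^*(X, \zz/2\zz)$.
\end{enumerate}
In particular, if $c_{u,v}^w$ is known to be either zero or odd, then its vanishing can be decided in deterministic polynomial time.
\end{cor}

\begin{proof}
Return (1) if the rank found in Theorem \ref{algorithm} is $\sum \ell(u_i)$, and (2) otherwise. This is correct by Proposition \ref{criterion}. For the last statement, we may assume $\ell(u) + \ell(v) = \ell(w)$, since otherwise $c_{u,v}^w = 0$. Then $\sigma_u \sigma_v \sigma_{w_0 w}$ is $c_{u,v}^w$ times the class of a point.
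\end{proof}

\begin{remark}
For any parabolic subgroup $P$, pullback identifies the Schubert basis of $G/P$ with a subset of that of $G/B$. So the corollary holds for all partial flag varieties of type $D$.
\end{remark}

\begin{remark} \label{gap}
By (\ref{K}), the algorithm returns (1) exactly when $\pi \colon \cY \to X^s$ is dominant and separable in characteristic two. The product is nonzero exactly when $\pi$ is dominant. Thus the nonzero products which we fail to recognize are those for which $\pi$ is dominant but inseparable in characteristic two. To finish the vanishing problem in type $D$, it would suffice to prove Theorem \ref{algorithm} in characteristic zero. Our argument does not give this, since (\ref{squares}) fails there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bel} P.\ Belkale, \textit{Geometric proofs of Horn and saturation conjectures}, J.\ Algebraic Geom.\ \textbf{15} (2006), 133--173.

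\bibitem{BJP} M.\ Bl\"aser, G.\ Jindal and A.\ Pandey, \textit{A deterministic PTAS for the commutative rank of matrix spaces}, Theory Comput.\ \textbf{14} (2018), Paper no.\ 3.

\bibitem{DM} J.\ A.\ De Loera and T.\ B.\ McAllister, \textit{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment.\ Math.\ \textbf{15} (2006), 7--19.

\bibitem{Dem} M.\ Demazure, \textit{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{7} (1974), 53--88.

\bibitem{Deo} V.\ V.\ Deodhar, \textit{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent.\ Math.\ \textbf{79} (1985), 499--511.

\bibitem{Gee1} J.\ F.\ Geelen, \textit{Maximum rank matrix completion}, Linear Algebra Appl.\ \textbf{288} (1999), 211--217.

\bibitem{Gee2} J.\ F.\ Geelen, \textit{An algebraic matching algorithm}, Combinatorica \textbf{20} (2000), 61--70.

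\bibitem{KT} A.\ Knutson and T.\ Tao, \textit{The honeycomb model of $GL_n(\cc)$ tensor products. I. Proof of the saturation conjecture}, J.\ Amer.\ Math.\ Soc.\ \textbf{12} (1999), 1055--1090.

\bibitem{Mel} A.\ Melnikov, \textit{$B$-orbits in solutions to the equation $X^2 = 0$ in triangular matrices}, J.\ Algebra \textbf{223} (2000), 101--108.

\bibitem{MNS} K.\ D.\ Mulmuley, H.\ Narayanan and M.\ Sohoni, \textit{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J.\ Algebraic Combin.\ \textbf{36} (2012), 103--110.

\bibitem{PR} I.\ Pak and C.\ Robichaux, \textit{Vanishing of Schubert coefficients in probabilistic polynomial time}, arXiv:2509.16467.

\bibitem{PR2} I.\ Pak and C.\ Robichaux, \textit{Saturation property fails for Schubert coefficients}, arXiv:2601.04182.

\bibitem{Pan} A.\ N.\ Panov, \textit{Involutions in $S_n$ and associated coadjoint orbits}, J.\ Math.\ Sci.\ \textbf{151} (2008), 3018--3031.

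\bibitem{Pur} K.\ Purbhoo, \textit{Vanishing and nonvanishing criteria in Schubert calculus}, Int.\ Math.\ Res.\ Not.\ (2006), Art.\ ID 24590.

\bibitem{PS} K.\ Purbhoo and F.\ Sottile, \textit{The recursive nature of cominuscule Schubert calculus}, Adv.\ Math.\ \textbf{217} (2008), 1962--2004.

\end{thebibliography}

\end{document}
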